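\documentclass[prd,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,array}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Bonnor dualities between all oxidizable $D=3$ cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnor-type dualities turn solutions of one gravitational theory into
solutions of another by relating their three-dimensional potentials.
Cl\'ement and Gal'tsov found a web of them for subgroups of $O(5,4)$, in
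$D\le6$. We decide whether such a duality exists for every pair of
irreducible oxidizable symmetric cosets, in all dimensions. We prove that a
point map of the potentials which preserves solutions always comes from an
embedding of hidden symmetry algebras with Dynkin index one. Such an
embedding oxidizes to a consistent truncation, valid without Killing vectors,
in every dimension where the smaller theory exists. We list all pairs of real
forms which admit such an embedding and prove that there are no others. The
$O(5,4)$ theory contains exactly 12 irreducible cosets, and maximal
supergravity exactly 64. One of these is Einstein--Maxwell theory with seven
vector fields, whose uplift to $D=11$ is given in closed form. Eight vector
fields are impossible.
\end{abstract}

\maketitle

\section{Introduction}

A $D$-dimensional theory of gravity, massless scalars and abelian forms
becomes a three-dimensional gravitating sigma model once $D-3$ commuting
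Killing vectors are assumed and all vectors are traded for scalar potentials.
For vacuum gravity, Einstein--Maxwell theory and the bosonic sectors of many
supergravities, the target is a symmetric space $G/H$. The hidden symmetry $G$
has served to generate solutions since the work of Ehlers \cite{Ehlers},
Neugebauer and Kramer \cite{NK} and Maison \cite{Maison}. The simple groups
which arise were listed by Breitenlohner, Maison and Gibbons \cite{BMG}. The
inverse procedure, oxidation, was developed by Cremmer, Julia, L\"u and Pope
\cite{CJLP}. Keurentjes \cite{K1,K2} showed that a $D$-dimensional origin
corresponds to a subalgebra $\fsl(D-2,\R)$ of Dynkin index one, and
reconstructed the field equations from it.

Solutions can also be carried from one theory to another. The prototype is
Bonnor's correspondence between stationary vacuum and static electrovacuum
fields \cite{Bonnor}, later extended to dilaton gravity \cite{GGK}. Another
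example is the embedding of four-dimensional dilaton--axion gravity in the
six-dimensional vacuum theory \cite{CGMS}. Cl\'ement and Gal'tsov \cite{CG}
arranged such Bonnor-type dualities into chains of reductions and consistent
truncations. They considered the theories with $G\subset O(5,4)$, which live
in $D\le6$, and worked out the links one at a time.

Many further links are known. Truncations which preserve some supersymmetry
were studied in \cite{ADF,FKM}, and families of non-supersymmetric ones in
\cite{MPRR}. On the algebraic side, Dynkin's classification \cite{Dynkin} has
real counterparts for symmetric subalgebras \cite{Berger}, regular subalgebras
\cite{DFG} and maximal reductive subalgebras up to rank eight \cite{dGM}.
Kollross and Rodr\'{\i}guez-V\'azquez \cite{KRV} determined the maximal totally
geodesic subspaces of the exceptional symmetric spaces, together with their
Dynkin indices. Related results concern quaternionic subspaces of Wolf spaces
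\cite{Tasaki} and subgroups generated by long root elements
\cite{Kantor,LS,Steinbach}.

These works do not give a criterion for one given theory to be dual to a
sector of another. Inclusion of the groups, which is the rule stated in
\cite{CG}, is not sufficient. For instance $SU(2,1)\subset SL(6,\R)$, and yet
we shall see that Einstein--Maxwell theory is not a truncation of toroidally
reduced vacuum gravity, whatever the initial dimension.

Here we answer the question for all the cosets of \cite{BMG} and in all
dimensions. We do not assume that a duality comes from a group embedding, but
prove it. The individual subalgebra inclusions which we use are known. What is
new is the equivalence between dualities, truncations and index-one
embeddings, and the complete list of the pairs which are related, with a proof
that every other pair is excluded.

\section{The setup}

Let $\g$ be the Lie algebra of $G$, assumed to have a simple complexification.
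We normalize its invariant form $(\,,)$ so that the long roots of
$\g_{\mathbb C}$ have squared length $2$. On a subalgebra $\g_1$ of the same
kind this form restricts to $j\,(\,,)_1$. The positive integer $j$ is the
Dynkin index \cite{Dynkin}, and it is multiplicative in chains. We write
\be
\g_1\prec\g
\ee
if there is an embedding with $j=1$, isomorphisms included. A subalgebra
$\fsl(n,\R)$ of index one is called a {\em gravity subalgebra}, and an
{\em Ehlers subalgebra} if $n=2$.

The oxidizable algebras are those which have an Ehlers subalgebra
\cite{BMG,K2}. They are shown in Table~\ref{list}, with the centralizer $\g'$
of that subalgebra, which is the duality algebra in $D=4$, and the system
$\Delta$ of longest restricted roots \cite{Helgason}. The list includes:
\begin{itemize}
\item vacuum gravity in $D=n+2$, for $\fsl(n,\R)$;
\item heterotic effective actions with $p-q$ vectors in $D=q+2$, for
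$\fso(p,q)$;
\item Einstein--Maxwell theory with $N$ vectors in $D=4$, for $\fsu(N+1,1)$;
\item minimal $D=5$ supergravity, for $\g_{2(2)}$, and the magic
supergravities, for $\ff_{4(4)}$, $\fe_{6(2)}$, $\fe_{7(-5)}$ and
$\fe_{8(-24)}$;
\item maximal supergravity, for $\fe_{8(8)}$.
\end{itemize}
Throughout, $p\ge q\ge1$ and $r\ge s\ge1$. All tables are to be read modulo
the isomorphisms
\begin{gather}
\fsl(2,\R)=\fsu(1,1)=\fsp(2,\R),\qquad \fso(3,2)=\fsp(4,\R),\qquad
\fso(3,3)=\fsl(4,\R),\nonumber\\
\fso(4,2)=\fsu(2,2),\qquad \fso^*(6)=\fsu(3,1),\qquad \fso^*(8)=\fso(6,2).
\label{iso}
\end{gather}

\begin{table}[ht]
\caption{The oxidizable algebras. For $\fso(p,q)$ one needs $q\ge2$ and
$p+q\ge5$, and for $\fso^*(2n)$ one needs $n\ge3$.}\label{list}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$\g$&$\g'$&$\Delta$&$\g$&$\g'$&$\Delta$\\ \hline
$\fsl(n,\R)$&$\fgl(n-2,\R)$&$A_{n-1}$&$\fe_{6(2)}$&$\fsu(3,3)$&$D_4$\\
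$\fsu(p,q)$&$\fu(p-1,q-1)$&$qA_1$&$\fe_{6(-14)}$&$\fsu(5,1)$&$2A_1$\\
$\fso(p,q)$&$\fsl(2,\R)\oplus\fso(p-2,q-2)$&$D_q$&$\fe_{7(7)}$&$\fso(6,6)$&$E_7$\\
$\fso^*(2n)$&$\fsu(2)\oplus\fso^*(2n-4)$&$[n/2]A_1$&$\fe_{7(-5)}$&$\fso^*(12)$&$D_4$\\
$\fsp(2n,\R)$&$\fsp(2n-2,\R)$&$nA_1$&$\fe_{7(-25)}$&$\fso(10,2)$&$3A_1$\\
$\g_{2(2)}$&$\fsl(2,\R)$&$A_2$&$\fe_{8(8)}$&$\fe_{7(7)}$&$E_8$\\
$\ff_{4(4)}$&$\fsp(6,\R)$&$D_4$&$\fe_{8(-24)}$&$\fe_{7(-25)}$&$D_4$\\
$\fe_{6(6)}$&$\fsl(6,\R)$&$E_6$&&&\\ \hline
\end{tabular}
\end{table}

The three-metric $h$ and the potentials $\phi$, with values in $G/H$, obey
\be\label{sigma}
R_{ij}(h)=\gamma(\partial_i\phi,\partial_j\phi),\qquad
\nabla^i\partial_i\phi=0,
\ee
where the second equation is the harmonic map equation. The metric $\gamma$ is
the restriction of $(\,,)$ to the tangent space $\fp\subset\g$ of $G/H$. Its
scale is not free, because on the vacuum sector it must equal the Ernst metric
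$(df^2+d\chi^2)/2f^2$. For spacelike reduction $h$ is Lorentzian and $H$ is
maximal compact. For timelike reduction from $D=4$, $h$ is Riemannian and
$\gamma$ is in general indefinite.

We compare theories in two ways.
\begin{itemize}
\item A {\em Bonnor map} is a smooth map $\Phi$ from a connected open subset of
$G_1/H_1$ to $G/H$, together with a positive function $\Omega$ on that subset,
such that
\be\label{bonnor}
(h,\phi)\longrightarrow\big(\Omega(\phi)^2h,\ \Phi(\phi)\big)
\ee
sends every local solution of the first sigma model to a solution of the
second.
\item A {\em consistent truncation} of a $D$-dimensional theory $T$ to a theory
$T_1$ identifies the two metrics. It expresses the scalars of $T$ as functions
of those of $T_1$, and the field strengths of $T$ as linear combinations of
those of $T_1$ and their duals, with scalar-dependent coefficients. Every local
solution of $T_1$ must give a solution of $T$. No Killing vector is assumed.
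\end{itemize}
All statements concern the bosonic field equations. Theories which differ by a
reversal of space-time orientation are identified.

\medskip
{\em Theorem.} For $\g_1$ and $\g$ in Table~\ref{list} the following are
equivalent.

a) There is a Bonnor map from the sigma model of $\g_1$ to that of $\g$. It
does not matter whether both reductions are spacelike or both are timelike.

b) $\g_1\prec\g$.

c) The four-dimensional theory of $\g_1$ is a consistent truncation of that of
$\g$.

d) Every oxidation of $\g_1$, in any $D\ge4$, is a consistent truncation of an
oxidation of $\g$ in the same dimension.

e) $\g_1$ occurs in the row of $\g$ in Table~\ref{classical} or
Table~\ref{exceptional}.

\noindent Moreover, up to isometries of the targets and a constant rescaling of
$h$, every Bonnor map between spacelike reductions is the reduction of a
truncation as in d).
\medskip

\begin{table}[ht]
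\caption{All $\g_1\prec\g$ for classical $\g$. Only algebras of
Table~\ref{list} are meant.}\label{classical}
\begin{tabular}{|c|l|}\hline
$\g$&\multicolumn{1}{c|}{$\g_1$}\\ \hline
$\fsl(n,\R)$&$\fsl(m,\R)$, $m\le n$;\quad $\fsp(2m,\R)$, $2m\le n$\\ \hline
$\fsp(2n,\R)$&$\fsp(2m,\R)$, $m\le n$\\ \hline
$\fsu(p,q)$&$\fsu(r,s)$, $r\le p$, $s\le q$;\quad $\fsp(2m,\R)$, $m\le q$\\ \hline
$\fso(p,q)$&$\fso(r,s)$, $r\le p$, $s\le q$;\quad
$\fsu(r,s)$, $2r\le p$, $2s\le q$;\quad $\fsl(m,\R)$, $m\le q$;\\
&$\fsp(2m,\R)$, $2m\le q$;\quad $\g_{2(2)}$ if $p\ge4$, $q\ge3$\\ \hline
$\fso^*(2n)$&$\fso^*(2m)$, $m\le n$;\quad $\fsu(r,s)$, $r+s\le n$;\quad
$\fsp(2m,\R)$, $2m\le n$;\\
&$\fso(5,2)$ if $n\ge4$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{All $\g_1\prec\g$ for exceptional $\g$. For each classical family the
maximal values of $m$ or $(r,s)$ are shown, and all componentwise smaller
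values occur. The last column omits $\g$ itself.}\label{exceptional}
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|l|}\hline
$\g$&$\fsl(m,\R)$&$\fsu(r,s)$&$\fso(r,s)$&$\fso^*(2m)$&$\fsp(2m,\R)$&exceptional\\ \hline
$\g_{2(2)}$&3&(2,1)&---&---&1&---\\
$\ff_{4(4)}$&4&(2,2)&(5,4)&---&3&$\g_{2(2)}$\\
$\fe_{6(6)}$&6&(2,2)&(5,5)&---&4&$\g_{2(2)},\ff_{4(4)}$\\
$\fe_{6(2)}$&4&(4,2), (3,3)&(6,4)&5&4&$\g_{2(2)},\ff_{4(4)}$\\
$\fe_{6(-14)}$&2&(5,1), (4,2)&(8,2)&5&2&---\\
$\fe_{7(7)}$&8&(5,1), (4,4)&(6,6)&6&4&$\g_{2(2)},\ff_{4(4)},\fe_{6(6)},\fe_{6(2)}$\\
$\fe_{7(-5)}$&4&(6,2), (4,4)&(8,4)&6&4&$\g_{2(2)},\ff_{4(4)},\fe_{6(2)},\fe_{6(-14)}$\\
$\fe_{7(-25)}$&2&(6,2), (3,3)&(10,2)&6&3&$\fe_{6(-14)}$\\
$\fe_{8(8)}$&9&(8,1), (6,2), (5,4)&(8,8)&8&4&$\g_{2(2)},\ff_{4(4)},\fe_{6(6)},\fe_{6(2)},$\\
&&&&&&$\fe_{6(-14)},\fe_{7(7)},\fe_{7(-5)}$\\
$\fe_{8(-24)}$&4&(7,2), (6,3), (4,4)&(12,4)&8&4&$\g_{2(2)},\ff_{4(4)},\fe_{6(2)},\fe_{6(-14)},$\\
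&&&&&&$\fe_{7(-5)},\fe_{7(-25)}$\\ \hline
\end{tabular}
\end{table}

The implication a) $\Rightarrow$ b) is proved in Sec.~\ref{three}, and
b) $\Rightarrow$ d) $\Rightarrow$ c) $\Rightarrow$ a) in Sec.~\ref{oxid}.
Sections~\ref{cl} and \ref{ex} establish b) $\Leftrightarrow$ e). When $\g$ has
two oxidations in the same dimension, Sec.~\ref{branches} determines which of
them occurs in d).

\section{Bonnor maps in three dimensions}\label{three}

It is classical that totally geodesic maps preserve harmonicity \cite{ES}, and
this underlies the geodesic ansatz of \cite{NK}. We need the converse for the
coupled system (\ref{sigma}).

\medskip
{\em Proposition 1.} The pair $(\Phi,\Omega)$ is a Bonnor map if and only if
$\Omega$ is constant and $\Phi$ is a totally geodesic isometric immersion.
\medskip

Sufficiency follows from (\ref{sigma}), since these equations are invariant
under constant rescalings of $h$. For necessity, let $c$ be any spacelike
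geodesic of unit speed in the domain of $\Phi$. For either sign, and $t$ near
$1$,
\be\label{kasner}
h=\pm dt^2+t^{2/3}dx^2+t^{4/3}dy^2,\qquad \phi=c\big(\tfrac23\ln t\big)
\ee
is a solution, the only non-zero Ricci component being $R_{tt}=4/(9t^2)$. Its
image depends only on $t$, so the $xx$ and $yy$ components of the Ricci tensor
of $\Omega^2h$ must vanish. These two conditions say that
\be
t\dot\Omega+\tfrac13\Omega\qquad\text{and}\qquad t\dot\Omega+\tfrac23\Omega
\ee
are constant. Subtracting, $\Omega$ is constant along $c$. The harmonic map
equation then says that $\Phi\circ c$ is an affinely parameterized geodesic,
and the $tt$ equation says that its speed is one. Thus
\be
d\Omega(v)=0,\qquad \nabla d\Phi(v,v)=0,\qquad
\gamma(d\Phi\,v,d\Phi\,v)=\gamma_1(v,v)
\ee
for all spacelike $v$. These polynomial identities hold on an open cone, hence
for all $v$. This proves the proposition.

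Now use $G_1$ and $G$ to make $\Phi$ map origin to origin. A totally geodesic
map intertwines the curvature tensors, so $d\Phi$ identifies $\fp_1$ with a
subspace of $\fp$ and preserves the triple product $[[x,y],z]$. The subalgebra
$[\fp_1,\fp_1]\oplus\fp_1$ of $\g$ maps onto $\g_1$, and the kernel is central
because it commutes with $\fp_1$. This subalgebra is perfect, since
$[[\fp_1,\fp_1],\fp_1]=\fp_1$. A simple algebra has no non-trivial perfect
central extension, so the kernel vanishes and $\g_1\subset\g$. Finally
$\Phi^*\gamma=j\gamma_1$, whence $j=1$. This proves a) $\Rightarrow$ b) for
both types of reduction, and shows that $\Phi$ is the induced embedding of
cosets.

\section{Oxidation to $D\ge4$}\label{oxid}

\subsection{Gravity subalgebras}

We first recall how gravity subalgebras are located. This is the
restricted-root version of the rule of \cite{K1,K2}.

\medskip
{\em Lemma.} Up to conjugation, the gravity subalgebras $\fsl(n,\R)\subset\g$
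are those generated by the root spaces of a subsystem $A_{n-1}\subset\Delta$.
In particular all Ehlers subalgebras are conjugate.
\medskip

An $\fsl(2)$ of index one is a long-root subalgebra of $\g_{\mathbb C}$
\cite{Dynkin}. For its standard triple $(E,K,E')$, the operator $\ad K$
therefore has the simple eigenvalues $\pm2$, and otherwise only $0$ and $\pm1$.
Choose a maximal split abelian subalgebra of $\g$ which contains the diagonal
matrices of $\fsl(n,\R)$. For each root triple of $\fsl(n,\R)$ it preserves
the line $\R E$, which is thus a restricted root space. In an ordering for
which $K$ is dominant this is the highest root space, since it carries the
largest eigenvalue of $\ad K$. Hence the roots of $\fsl(n,\R)$ lie in $\Delta$.

Conversely, the restricted Weyl group is transitive on $\Delta$. All root
spaces of $\Delta$ are therefore one-dimensional and conjugate to that of an
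Ehlers subalgebra, and any subsystem $A_{n-1}$ generates a gravity subalgebra.

\subsection{Field equations}

Let $\s=\fsl(n,\R)$ be a gravity subalgebra, with $n=D-2$ and $V=\R^n$. Choose
a Cartan involution $\theta$ of $\g$ which acts on $\s$ as minus transposition.
The coroots of $\s$ have only the eigenvalues $0,\pm1$ on $\g/\s$, so
\be\label{dec}
\g=\s\oplus\fu\oplus\bigoplus_{l=1}^{n-1}\Lambda^lV\otimes R_l,
\ee
where $\fu\equiv R_0$ is the centralizer of $\s$. By Schur's lemma, the formulas
\begin{gather}
[\alpha\otimes x,\beta\otimes y]=(\alpha\wedge\beta)\otimes[x,y],\qquad
\theta(\alpha\otimes x)=(\star\alpha)\otimes\theta x,\nonumber\\
-\big(\alpha\otimes x,\theta(\alpha\otimes y)\big)=|\alpha|^2\langle x,y\rangle
\label{ops}
\end{gather}
define brackets $R_l\times R_m\to R_{l+m}$ for $l+m<n$, maps
$\theta:R_l\to R_{n-l}$, and Euclidean products on the $R_l$. Here $\star$ is
the Hodge operator of $V$. For $l+m=n$ the first formula, applied to the
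$\fu$-component of the bracket, defines $[x,y]\in\fu$.

The oxidized theory contains the metric, a scalar coset representative
${\cal V}$ in the group of $\fu$, and $(l+1)$-form field strengths $F_l$ with
values in $R_l$. Put $F_0={\cal V}^{-1}d{\cal V}=Q+P$, where $\theta Q=Q$ and
$\theta P=-P$. Written without a basis of root vectors, the equations of
\cite{K1,K2} are, for $1\le l\le n-1$,
\begin{gather}
dF_l+\frac12\sum_{m=0}^{l}(-1)^m[F_m,F_{l-m}]=0,\qquad
F_{n-l}=(-1)^l*\theta F_l,\label{forms}\\
d{*P}+[Q,*P]=\frac14\sum_{l=1}^{n-1}[F_l,*\theta F_l]_{\fp},\label{scalars}\\
R_{\mu\nu}=(P_\mu,P_\nu)+\sum_{l=1}^{n-1}\frac1{4\,l!}
\Big(\langle F_{l\,\mu\cdots},F_{l\,\nu}{}^{\cdots}\rangle
-\frac{l}{(l+1)n}\,g_{\mu\nu}\langle F_{l\cdots},F_l{}^{\cdots}\rangle\Big).
\label{einstein}
\end{gather}
We shall use only that they are built from the operations (\ref{ops}), with
numerical coefficients which do not depend on $\g$.

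We also need the standard form of their reduction \cite{CJLP,K1,K2}. Let $e^I$
be the products of an orthonormal coframe on the torus $T^{n-1}$, and write
\be
F_l=\sum_{|I|=l}f_I\wedge e^I+\sum_{|J|=l-1}\tilde f_J\wedge e^J,
\ee
with one-forms $f_I$ and two-forms $\tilde f_J$ on the three-dimensional base.
The duality relations eliminate the $\tilde f_J$. Take $F_0$ in the Iwasawa
gauge. Then $F_0$, the $f_I$, the currents of the torus metric and the duals of
the Kaluza--Klein field strengths are the components of a one-form $\omega$.
It takes values in the Lie algebra of the solvable Iwasawa group $S\simeq G/H$,
and the field equations imply $d\omega+\frac12[\omega,\omega]=0$. The potentials
are defined by $\omega=\phi^{-1}d\phi$, and the remaining equations are
(\ref{sigma}).

\subsection{From embeddings to truncations}

{\em Proposition 2.} Let $\g_1\subset\g$ have index one, and let $\s$ be a
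gravity subalgebra of $\g_1$. Then $\s$ is a gravity subalgebra of $\g$, and
\be\label{trunc}
g_{\mu\nu}=g_{1\,\mu\nu},\qquad {\cal V}={\cal V}_1,\qquad
F_l=F_{1,l}\in R_{1,l}\subset R_l
\ee
is a consistent truncation of the corresponding $D$-dimensional theories. Its
reduction is the embedding $G_1/H_1\subset G/H$.
\medskip

The first assertion follows from multiplicativity of the index. A Cartan
involution of a semisimple subalgebra extends to the ambient algebra
\cite{Mostow}, so we may choose $\theta$ to preserve both $\s$ and $\g_1$. The
decomposition (\ref{dec}) of $\g_1$ is then contained term by term in that of
$\g$. The brackets and the maps $\theta$ of $\g$ restrict to those of $\g_1$.
Because $j=1$, the scalar products restrict correctly too.

Now insert (\ref{trunc}) in (\ref{forms})--(\ref{einstein}). Each term of
(\ref{forms}) lies in the appropriate $R_{1,l}$ and each term of
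(\ref{scalars}) in $\fu_1$. The components transverse to $\g_1$ thus vanish
identically. The other components, and (\ref{einstein}), are the equations of
the theory of $\g_1$. After reduction, (\ref{trunc}) says that $\omega$ is the
image of $\omega_1$ under the inclusion of the solvable algebras, which proves
the last assertion.

This gives b) $\Rightarrow$ d) and, with Sec.~\ref{three}, the last sentence of
the Theorem. Statement c) is the case $D=4$ of d), since the Lemma makes the
four-dimensional theory unique.

\subsection{From truncations to Bonnor maps}

{\em Proposition 3.} Every consistent truncation between theories of
Table~\ref{list} reduces to a Bonnor map. The associated embedding identifies
the two gravity subalgebras, so that $R_{1,l}\subset R_l$.
\medskip

Apply the truncation to the solutions which reduce to three dimensions. The
gravitational components of $\omega$ and $\omega_1$ agree. The other components
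of $\omega$ are linear in $\omega_1$, with coefficients depending on the
scalars. Hence $\omega=\phi_1^*\eta$ for a fixed one-form $\eta$ on $G_1/H_1$,
and $d\eta+\frac12[\eta,\eta]$ vanishes when pulled back by any solution.

There are enough solutions to conclude that it vanishes identically. For
\be
h=e^{2k}(d\rho^2+dz^2)\pm\rho^2dy^2
\ee
and fields depending on $\rho$ and $z$, the system (\ref{sigma}) becomes
\be\label{weyl}
\nabla_\rho(\rho\,\phi_\rho)+\rho\nabla_z\phi_z=0,\qquad
k_\rho=\frac\rho2\big[\gamma(\phi_\rho,\phi_\rho)-\gamma(\phi_z,\phi_z)\big],
\qquad k_z=\rho\,\gamma(\phi_\rho,\phi_z).
\ee
By the Cauchy--Kovalevskaya theorem, the first equation has local solutions with
arbitrary values of $\phi$, $\phi_\rho$ and $\phi_z$ at a point with $\rho>0$.
It is also the integrability condition for $k$.

Thus $\eta$ is flat, and $\eta=\Phi^{-1}d\Phi$ for a map $\Phi$ into $S$. For
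each solution, $\Phi(\phi_1)$ differs from the reduced image by a constant left
translation, which is an isometry. So $(\Phi,1)$ is a Bonnor map. On the vacuum
sector $SL(n,\R)/SO(n)$ we have $\omega=\omega_1$, so there $\Phi$ is the
standard inclusion, up to a translation. This identifies the gravity
subalgebras and proves the proposition.

For timelike reduction from $D=4$ the potentials parameterize the same group
$S$, with a left-invariant metric of different signature \cite{BMG}. The
argument for the existence of $\Phi$ is unchanged. This proves
c) $\Rightarrow$ a) in both cases.

\subsection{Reducible cosets and higher index}

The restriction to simple $\g_1$ loses only neutral scalars. Indeed, consider
any totally geodesic subspace of the Riemannian space $G/H$ which contains the
vacuum sector. It generates a reductive subalgebra containing $\s$. Since the
eigenvalue $2$ of $\ad K$ is simple, $\s$ lies in a single ideal $\g_1$, which
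has a simple complexification and satisfies $\g_1\prec\g$. The other ideals
commute with $\g_1$. They lie in $\fu$ and act trivially on the $R_{1,l}$, so
they describe scalars coupled only to gravity. The $O(2,2)$ model of \cite{CG}
is of this type.

Embeddings with $j>1$ still act on solutions with one more Killing vector,
since (\ref{weyl}) is preserved by $(\phi,k)\to(\Phi(\phi),jk)$. This is the
mechanism of Bonnor's original transformation \cite{Bonnor,GGK}, whose rule
$k\to4k$ reflects the index $4$ of $\fso(2,1)\subset\fsu(2,1)$. The inclusion
$\fsu(2,1)\subset\fsl(6,\R)$ is another example, with $j=2$. Such maps are not
of the form (\ref{bonnor}), and by Propositions 1 and 3 they do not come from
truncations. All the chains of \cite{CG} have $j=1$.

\section{Truncations of classical cosets}\label{cl}

For a complex representation $W$, define $\ell(W)$ by
$\tr_W(xy)=\ell(W)\,(x,y)$. This number is additive over direct sums. The
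non-trivial irreducible representations with $\ell\le2$ are the following
\cite{Dynkin}.
\begin{itemize}
\item $\ell=1$: the defining representations of $\fsl(m)$ and $\fsp(2m)$, and
their duals.
\item $\ell=2$: the vector of $\fso(m)$ for $m\ge5$, the eight-dimensional
spinors of $\fso(7)$ and $\fso(8)$, and the $\mathbf 7$ of $\g_2$.
\end{itemize}
Let $W$ be the defining representation of a classical $\g$. It has $\ell=1$ for
the linear, unitary and symplectic algebras, and $\ell=2$ for the orthogonal
ones. A subalgebra $\g_1$ has index one exactly when $\ell(W)$ takes the same
value for $\g_1$. Write $W=U\oplus W_0$, where $\g_1$ acts trivially on $W_0$
and $U$ has no trivial summand. The reality structure and the invariant form
which define $\g$ preserve this splitting, and the form is non-degenerate on
$U$. Conversely, a structure of the right type on $U$ can be completed on $W_0$
whenever the dimension and the signature allow it.

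Suppose first that $\ell(W)=1$. Then $U$ is the defining representation of
$\fsl(m,\R)$, $\fsu(r,s)$ or $\fsp(2m,\R)$, or its dual.
\begin{itemize}
\item For $\g=\fsl(n,\R)$, $U$ must be real. This excludes $\fsu(r,s)$ with
$r+s\ge3$.
\item For $\g=\fsp(2n,\R)$, $U$ must be real and symplectic. This leaves only
$\fsp(2m,\R)$.
\item For $\g=\fsu(p,q)$, $U$ must carry an invariant Hermitian form. This
excludes $\fsl(m,\R)$ with $m\ge3$. The signature is $(r,s)$ for $\fsu(r,s)$ and
$(m,m)$ for $\fsp(2m,\R)$.
\end{itemize}
These conditions give the first three rows of Table~\ref{classical}.

Now let $\ell(W)=2$. Since $U$ is self-dual, either $U=U_1\oplus U_1^*$ with
$\ell(U_1)=1$, or $U$ is irreducible.

For $\g=\fso(p,q)$, $U$ must be real and orthogonal. In the reducible case its
signature is $(m,m)$ for $\fsl(m,\R)$, $(2m,2m)$ for $\fsp(2m,\R)$ and $(2r,2s)$
for $\fsu(r,s)$. The real irreducible possibilities are the vector of
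$\fso(r,s)$, the $\mathbf 7$ of $\g_{2(2)}$ with signature $(4,3)$, and the
spinors of $\fso(4,3)$ and $\fso(4,4)$ with signature $(4,4)$. The spinors give
no new pairs, because these algebras already embed in $\fso(4,4)$ through their
vectors. This is the fourth row.

For $\g=\fso^*(2n)$, $U$ must be quaternionic, so each real irreducible summand
must occur an even number of times. In the reducible case this excludes
$\fsl(m,\R)$ with $m\ge3$. The other two cases are realized by
$\fsu(r,s)\subset\fso^*(2r+2s)$ and $\fsp(2m,\R)\subset\fsu(m,m)$. The
quaternionic irreducible possibilities are the vector of $\fso^*(2m)$, which for
$m=4$ is a spinor of $\fso(6,2)$, and the spinor of
$\fso(5,2)\subset\fso^*(8)$. This is the last row.

\section{Truncations of exceptional cosets}\label{ex}

\subsection{Existence}

The column $\fsl(m,\R)$ of Table~\ref{exceptional}, including its completeness,
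follows from the Lemma. The largest subsystems $A_{m-1}$ of $A_2$, $D_4$, $E_6$,
$E_7$, $E_8$ have $m=3,4,6,8,9$, while a sum of systems $A_1$ gives $m=2$.

Berger's list of symmetric pairs \cite{Berger} (see also \cite{dGM}) provides
the inclusions
\be\label{berger}
\begin{array}{rcl}
\ff_{4(4)}&\supset&\fso(5,4),\ \fsp(6,\R),\\
\fe_{6(6)}&\supset&\ff_{4(4)},\ \fso(5,5),\ \fsp(8,\R),\\
\fe_{6(2)}&\supset&\ff_{4(4)},\ \fso(6,4),\ \fso^*(10),\ \fsu(4,2),\
\fsu(3,3),\ \fsp(8,\R),\\
\fe_{6(-14)}&\supset&\fso(8,2),\ \fso^*(10),\ \fsu(5,1),\ \fsu(4,2),\\
\fe_{7(7)}&\supset&\fe_{6(6)},\ \fe_{6(2)},\ \fso(6,6),\ \fso^*(12),\
\fsu(4,4),\\
\fe_{7(-5)}&\supset&\fe_{6(2)},\ \fe_{6(-14)},\ \fso(8,4),\ \fso^*(12),\
\fsu(6,2),\ \fsu(4,4),\\
\fe_{7(-25)}&\supset&\fe_{6(-14)},\ \fso(10,2),\ \fso^*(12),\ \fsu(6,2),\\
\fe_{8(8)}&\supset&\fe_{7(7)},\ \fe_{7(-5)},\ \fso(8,8),\ \fso^*(16),\\
\fe_{8(-24)}&\supset&\fe_{7(-5)},\ \fe_{7(-25)},\ \fso(12,4),\ \fso^*(16).
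\end{array}
\ee
Except for $\ff_4$ and $\fsp(8)$ in $\fe_6$, their complexifications are root
subalgebras containing long roots, so they have index one. In the two remaining
cases the $\mathbf{27}$ of $\fe_6$, with $\ell=6$, restricts to
$\mathbf{26}+\mathbf 1$ and to $\mathbf{27}$. Both have $\ell=6$, so the index
is again one. We also have the long-root inclusion
$\fsu(2,1)\subset\g_{2(2)}$ used in \cite{CG}.

Four unitary subalgebras of $\fe_8$ remain. Under $\fsu(9)$ the compact $\fe_8$
decomposes as $\mathbf{80}+\mathbf{84}+\overline{\mathbf{84}}$, where
$\mathbf{84}=\Lambda^3\mathbb C^9$. A diagonal matrix in $SU(9)$ with entries
$\pm1$ and trace $d$ defines an involution of $\fe_8$ with trace
\be
d^2-1+\tfrac13\,d\,(d^2-25).
\ee
The associated real form contains $\fsu(r,s)$ with $r+s=9$ and $r-s=|d|$. The
trace is $-8$ for $d=1,-7$ and $24$ for $d=5,-3$. These are the values for the
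Cartan involutions of $\fe_{8(8)}$ and $\fe_{8(-24)}$ respectively. Hence
\be\label{su9}
\fsu(5,4),\ \fsu(8,1)\prec\fe_{8(8)},\qquad
\fsu(7,2),\ \fsu(6,3)\prec\fe_{8(-24)}.
\ee
All other entries of Table~\ref{exceptional} follow from these and
Table~\ref{classical} by transitivity. For example,
$\g_{2(2)}\prec\fso(5,4)\prec\ff_{4(4)}$ and
$\fsp(6,\R)\prec\fsu(3,3)\prec\fso^*(12)\prec\fe_{7(-25)}$.

\subsection{Obstructions}

We use four facts.

i) The rank and the real rank of a subalgebra cannot exceed those of the ambient
algebra. A compact semisimple subalgebra is conjugate into the maximal compact
subalgebra.

ii) By the Borel--de Siebenthal classification of subalgebras of maximal rank
\cite{BdS}, $E_6$ contains neither $A_6$ nor $D_6$, $E_7$ does not contain
$D_7$, and $F_4$ does not contain $C_4$.

iii) No real form of $E_7$ contains $\fsu(7,1)$ or $\fsu(5,3)$. Indeed, the
complement of $A_7$ in $E_7$ is the irreducible module $\Lambda^4\mathbb C^8$,
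which would have to be real. For $\fsu(r,s)$ its antilinear intertwiner is the
Hermitian Hodge operator, whose square is $(-1)^s$. So $s$ must be even.

iv) {\em Descent.} If $\g_1\prec\g$, an Ehlers subalgebra of $\g_1$ is also one
of $\g$. By the Lemma, $\g_1'\subset\g'$. For exceptional $\g\ne\g_{2(2)}$ the
algebra $\g'$ is simple and has index one in $\g$. A simple ideal of $\g_1'$
which has index one in $\g_1$ therefore has index one in $\g'$.

For $\g=\g_{2(2)}$ the rank leaves only $\fso(3,2)$ to be excluded. Its
centralizer $\g_1'=\fsl(2,\R)$ has index one, whereas $\g'$ is a short-root
subalgebra of index three. So $\fso(3,2)\not\prec\g_{2(2)}$, and from now on
$\g\ne\g_{2(2)}$. Within each classical family it suffices to exclude the
minimal members which are absent from Table~\ref{exceptional}.

\subsection{Unitary subalgebras}

Descent takes $\fsu(r,s)\prec\g$ to $\fsu(r-1,s-1)\prec\g'$. The minimal absent
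pairs $(r,s)$, and the reasons for their absence, are:
\be
\begin{tabular}{|c|c|l|}\hline
$\g$&$(r,s)$&\multicolumn{1}{c|}{obstruction}\\ \hline
$\ff_{4(4)}$, $\fe_{6(6)}$&(3,1)&$\fsu(2)\not\prec\fsp(6,\R),\ \fsl(6,\R)$\\ \hline
$\fe_{6(2)}$&(4,3)&$A_6\not\subset E_6$\\
&(5,1)&$\fsu(4)\not\subset\fsu(3,3)$, by i)\\ \hline
$\fe_{6(-14)}$&(6,1), (5,2)&$A_6\not\subset E_6$\\
&(3,3)&real rank\\ \hline
$\fe_{7(7)}$&(6,1)&$\fsu(5)\not\subset\fso(6,6)$, by i)\\
&(5,2)&$\fsu(4,1)\not\prec\fso(6,6)$, by Table~\ref{classical}\\ \hline
$\fe_{7(-5)}$&(7,1), (5,3)&iii)\\ \hline
$\fe_{7(-25)}$&(7,1)&iii)\\
&(4,3)&$\fsu(3,2)\not\prec\fso(10,2)$, by Table~\ref{classical}\\ \hline
$\fe_{8(8)}$&(9,1), (5,5)&rank\\
&(7,2), (6,3)&$\fsu(6,1),\ \fsu(5,2)\not\prec\fe_{7(7)}$, as shown above\\ \hline
$\fe_{8(-24)}$&(7,3)&rank\\
&(8,1)&$\fsu(7)\not\subset\fe_{7(-25)}$\\
&(5,4)&$\fsu(4,3)\not\prec\fe_{7(-25)}$, as shown above\\ \hline
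\end{tabular}
\ee
In the first line, index one would make the real $\mathbf 6$ contain the
quaternionic doublet of $\fsu(2)$ exactly once, which is impossible. In the case
$(8,1)$, the maximal compact subalgebra of $\fe_{7(-25)}$ is
$\fe_6\oplus\fu(1)$, and $A_6\not\subset E_6$.

\subsection{Orthogonal subalgebras}

Let $(r_0,s_0)$ be the entry of $\g$ in the column $\fso(r,s)$, and suppose that
$\fso(r,s)\prec\g$.

If $r>r_0$, then $\fso(r_0+1,2)\prec\g$. For $\ff_{4(4)}$ and $\fe_{6(6)}$ this
is $\fso(6,2)$, which contains the excluded $\fsu(3,1)$ with index one. In the
other cases we use $\fso(r_0+1,2)\supset\fso(2,2)\oplus\fso(r_0-1)$. Both
factors of $\fso(2,2)$ are Ehlers subalgebras. Descending twice, we find that
the compact algebra $\fso(r_0-1)$ lies in $\g''=(\g')'$. From Table~\ref{list}:
\be
\begin{tabular}{|c|c|c|}\hline
$\g$&$\g''$&$\fso(r_0-1)$\\ \hline
$\fe_{6(2)}$&$\fu(2,2)$&$\fso(5)$\\
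$\fe_{6(-14)}$&$\fu(4)$&$\fso(7)$\\
$\fe_{7(7)}$&$\fsl(2,\R)\oplus\fso(4,4)$&$\fso(5)$\\
$\fe_{7(-5)}$&$\fsu(2)\oplus\fso(6,2)$&$\fso(7)$\\
$\fe_{7(-25)}$&$\fsl(2,\R)\oplus\fso(8)$&$\fso(9)$\\
$\fe_{8(8)}$&$\fso(6,6)$&$\fso(7)$\\
$\fe_{8(-24)}$&$\fso(10,2)$&$\fso(11)$\\ \hline
\end{tabular}
\ee
In each line, every simple ideal of the maximal compact subalgebra of $\g''$ has
smaller dimension than $\fso(r_0-1)$. This contradicts i).

If $s>s_0$ and $r\le r_0$, then $r_0>s_0$, so $s_0$ is $2$ or $4$. For $s_0=2$
we would have $\fsl(4,\R)=\fso(3,3)\prec\g$, contrary to the Lemma. For $s_0=4$
the real rank of $\g$ is four, which is less than $s$.

For the family $\fso^*(2m)$, the algebra $\fso^*(6)=\fsu(3,1)$ has already been
excluded from $\ff_{4(4)}$ and $\fe_{6(6)}$. The remaining bounds are
$D_6\not\subset E_6$, $D_7\not\subset E_7$ and $D_9\not\subset E_8$.

\subsection{Symplectic and exceptional subalgebras}

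The bounds on $\fsp(2m,\R)$ in $\fe_{6(-14)}$, $\fe_{7(-25)}$ and $\fe_{8(-24)}$
are the real ranks of these algebras. The bound in $\ff_{4(4)}$ is
$C_4\not\subset F_4$. The other five algebras embed in $\fe_{8(8)}$ with index
one, so it remains to exclude $\fsp(10,\R)\prec\fe_{8(8)}$.

The algebra $\fsp(10,\R)$ contains $\fsp(4,\R)\oplus\fsp(6,\R)$. The first
summand consists of two commuting Ehlers subalgebras and a
$(\mathbf2,\mathbf2)$. In $\fe_{8(8)}$ such a pair has centralizer $\fso(6,6)$,
and the bidoublets form $(\mathbf2,\mathbf2)\otimes\mathbf{12}$. Thus
$\fsp(6,\R)$ would have index one in $\fso(6,6)$ and would fix a non-zero vector
of the $\mathbf{12}$. But by Sec.~\ref{cl} index one forces
$\mathbf{12}=\mathbf6+\mathbf6$, which has no fixed vector.

Finally, let $\g_1$ be exceptional. Since $\fsl(3,\R)\prec\g_{2(2)}$, the
algebra $\g_{2(2)}$ is excluded from $\fe_{6(-14)}$ and $\fe_{7(-25)}$. For the
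other nine algebras, $\g_1\prec\g$ implies that the pair $(r_0,s_0)$ of $\g_1$
is componentwise at most that of $\g$. The pairs of algebras which pass this
test are exactly those in the last column of Table~\ref{exceptional}. This
completes the proof of the Theorem.

\section{Truncations in six, eight and ten dimensions}\label{branches}

The oxidation of $\g$ to a given dimension is unique if it exists, except in
three cases where there are two branches \cite{K1,K2}. They correspond to the
inequivalent subsystems $A_3\subset D_q$, $A_5\subset E_7$ and
$A_7\subset E_8$ in the Lemma.
\begin{itemize}
\item In $D=6$, $\fso(p,q)$ with $p\ge5$ and $q\ge4$ has a {\em vector branch},
with one unconstrained two-form and $p+q-8$ vectors. It also has a
{\em tensor branch}, with $p-3$ self-dual and $q-3$ anti-self-dual two-forms and
no vectors. The only six-dimensional oxidations of $\fso(p,3)$ and $\fso(4,4)$
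are of the tensor type.
\item In $D=8$, $\fe_{7(7)}$ has a branch 8A, with potentials of ranks $1,2,3$,
and a branch 8B, with two-forms only.
\item In $D=10$, $\fe_{8(8)}$ gives the IIA and IIB theories.
\end{itemize}

{\em Proposition 4.} Let $T_1$ and $T$ be oxidations of $\g_1$ and $\g$ in the
same dimension. Then $T_1$ is a consistent truncation of $T$ if and only if
$\g_1\prec\g$ and the pair is not one of the following:
\be\label{branchtable}
\begin{tabular}{|c|c|l|}\hline
$D$&$T$&\multicolumn{1}{c|}{excluded $T_1$}\\ \hline
6&tensor branch&any theory with vector fields\\
6&vector branch&the tensor branch of $\fso(r,s)$ with $r\ge5$\\ \hline
8&8A&8B\\
8&8B&8A, $\fsl(7,\R)$, $\fsl(8,\R)$, $\fe_{6(6)}$\\ \hline
10&IIA&IIB, $\fe_{7(7)}$\\
10&IIB&IIA, $\fsl(9,\R)$\\ \hline
\end{tabular}
\ee

If $\g$ has one branch, this is the Theorem. Otherwise, Proposition 3 gives
$R_{1,l}\subset R_l$, compatibly with the operations (\ref{ops}). This excludes
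every entry of (\ref{branchtable}). In the second line $T_1$ has at least two
two-forms of the same chirality, whereas $T$ has one of each. In the third line
$T_1$ has three two-forms and $T$ has one. In the remaining lines $T_1$ has a
potential of a rank which $T$ lacks. By d), a theory excluded from one branch
is a truncation of the other.

By Tables~\ref{classical} and \ref{exceptional}, the only theories not yet
assigned are vacuum gravity, $\fso(4,3)$ and $\fso(4,4)$ in $D=6$, $\fso(6,6)$
in $D=8$, and $\fso(8,8)$ in $D=10$. All of them lie in both branches. For
vacuum gravity this is clear. In $D=6$, the subalgebra
$\fso(4,4)\subset\fso(p,q)$ contains gravity subalgebras of both types, and
they are related by triality. The $\fso(4,3)$ theory is in turn a truncation of
the $\fso(4,4)$ theory. In $D=8$ and $10$, the two classes of $\fsl(n,\R)$ in
$\fso(n,n)$ are exchanged by an outer automorphism, so they define the same
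theory $T_1$. The half-spinors in $\g/\fso(n,n)$ restrict to the odd exterior
powers of $V$ for one class and to the even ones for the other. These give the
branches A and B respectively, which completes the proof.

\section{Examples}

\subsection{From $O(5,4)$ to $F_4$ and $E_8$}

For $\g=\fso(5,4)$, Table~\ref{classical} gives twelve algebras:
\begin{gather}
\fso(5,4),\ \fso(4,4),\ \fso(5,3),\ \fso(4,3),\ \fso(5,2),\ \fso(3,3),\
\fso(4,2),\ \fso(3,2),\nonumber\\
\g_{2(2)},\ \fsl(3,\R),\ \fsu(2,1),\ \fsl(2,\R).
\end{gather}
These are the irreducible cosets considered in \cite{CG}, so that list is
complete. The group $F_{4(4)}$, which was left aside there, adds only itself and
$Sp(6,\R)$.

For $\fe_{8(8)}$, after removing the repetitions (\ref{iso}), one finds $8$
algebras $\fsl(m,\R)$, $17$ further algebras $\fsu(r,s)$, $24$ algebras
$\fso(r,s)$ with $r+s\ge7$, $4$ algebras $\fso^*(2m)$ with $m\ge5$, $3$ algebras
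$\fsp(2m,\R)$ with $m\ge2$, and $8$ exceptional algebras. Exactly $64$ of the
four-dimensional theories of Table~\ref{list} are therefore truncations of
maximal supergravity, counting the latter and pure gravity.

\subsection{From $E_8$ to Einstein--Maxwell theory}

The tables show that Einstein--Maxwell theory is a truncation of every
four-dimensional theory of Table~\ref{list} except those with $\g=\fsl(n,\R)$ or
$\fsp(2n,\R)$. The largest possible number $N$ of Maxwell fields can be read off
from the entries $\fsu(N+1,1)$. For maximal supergravity it is $N=7$. We now
realize this case in terms of the eleven-dimensional fields.

Let $ds_4^2$ and $F^a=dA^a$, $a=1,\dots,7$, satisfy
\be\label{EM}
d{*F^a}=0,\qquad R_{\mu\nu}=\tfrac12Y_{\mu\nu}-\tfrac18Xg_{\mu\nu},
\ee
where $Y_{\mu\nu}=F^a_{\mu\rho}F^a_\nu{}^\rho$,
$X^{ab}=F^a_{\mu\nu}F^{b\,\mu\nu}$ and $X=X^{aa}$. Put $e^a=dy^a+\frac12A^a$ and
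introduce the $G_2$ three-form
\be
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad
\sigma_a=\iota_a\varphi.
\ee
We claim that
\be\label{uplift}
ds_{11}^2=ds_4^2+e^ae^a,\qquad {\cal G}=-\tfrac12\,(*_4F^a)\wedge\sigma_a
\ee
solves the equations of eleven-dimensional supergravity,
\be
d{\cal G}=0,\qquad d{*{\cal G}}+\tfrac12{\cal G}\wedge{\cal G}=0,\qquad
\hat R_{MN}=\tfrac1{12}{\cal G}_{MPQR}{\cal G}_N{}^{PQR}
-\tfrac1{144}\hat g_{MN}{\cal G}^2.
\ee
The orientation is ${\rm vol}_4\wedge e^{1\cdots7}$. For one vector field,
(\ref{uplift}) is the familiar embedding through minimal five-dimensional
supergravity.

Since $d\sigma_a=\frac12\varphi_{abc}F^b\wedge e^c$ and $*F^a\wedge F^b$ is
symmetric in $a,b$, the form ${\cal G}$ is closed. Next,
$*_7\sigma_a=\frac12\sigma_a\wedge\varphi$. This is immediate for $a=1$ and
follows in general by $G_2$ invariance. The part of $\iota_b(*_7\sigma_a)$ which
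is symmetric in $a,b$ is therefore $\frac12\sigma_a\wedge\sigma_b$. Using
$*{\cal G}=\frac12F^a\wedge*_7\sigma_a$ and $*F^a\wedge*F^b=-F^a\wedge F^b$, we
obtain
\be
d{*{\cal G}}=\tfrac18F^a\wedge F^b\wedge\sigma_a\wedge\sigma_b
=-\tfrac12{\cal G}\wedge{\cal G}.
\ee

In an orthonormal frame, the Kaluza--Klein formulas give
\be\label{KK}
\hat R_{\mu\nu}=R_{\mu\nu}-\tfrac18Y_{\mu\nu},\qquad \hat R_{\mu a}=0,\qquad
\hat R_{ab}=\tfrac1{16}X^{ab},
\ee
where the Maxwell equations have been used in the mixed components. The
contractions $\varphi_{acd}\varphi_{bcd}=6\delta_{ab}$ and
$X^{cd}\varphi_{cae}\varphi_{dbe}=X\delta_{ab}-X^{ab}$ \cite{Bryant} yield
\begin{gather}
{\cal G}^2=-9X,\qquad
{\cal G}_{aPQR}{\cal G}_b{}^{PQR}=\tfrac34\big(X^{ab}-X\delta_{ab}\big),
\nonumber\\
{\cal G}_{\mu PQR}{\cal G}_\nu{}^{PQR}
=\tfrac92\big(Y_{\mu\nu}-\tfrac12Xg_{\mu\nu}\big),\qquad
{\cal G}_{\mu PQR}{\cal G}_a{}^{PQR}=0.
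\end{gather}
The source of the Einstein equations thus has the components
$\frac38Y_{\mu\nu}-\frac18Xg_{\mu\nu}$, $0$ and $\frac1{16}X^{ab}$. These agree
with (\ref{KK}) by (\ref{EM}). No symmetry of the four-dimensional solution, and
no constraint on $X^{ab}$ or $F^a\wedge F^b$, has been imposed.

\section{Conclusions}

Among the irreducible oxidizable symmetric cosets, Bonnor-type dualities,
consistent truncations and embeddings of Dynkin index one define the same
partial order. Tables~\ref{classical} and \ref{exceptional} give this order in
full, and Proposition 4 refines it to individual theories in each dimension up
to eleven and beyond. The single formula (\ref{trunc}) supplies the map between
the fields for every link. A solution of any of these theories can thus be
transferred to every theory above it, and then acted on by the larger hidden
symmetry if it has enough Killing vectors.

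We have determined which pairs are related, but have not counted the
inequivalent embeddings for a given pair. Nor have we classified the maps of
higher index, which require one more Killing vector.

\end{document}
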